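\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dv}{div}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\mean{\Xint-}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Differentiability via the Mean Gradient]
{Differentiability of Solutions to Elliptic Equations via an Identity for the Mean Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

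\begin{abstract}
Maz'ya and McOwen showed that, when the coefficients of an elliptic equation in divergence form are square-Dini continuous at a point, stability properties of a linear dynamical system make weak solutions Lipschitz continuous or differentiable there. We give a short elementary proof of their theorem. It rests on an exact differential identity for a mean value of the gradient, together with comparison with harmonic functions in $L^2$. An example shows in which order the outer product defining the dynamical system has to be taken.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $U\subset\RR^n$, $n\geq 2$, be an open set containing the origin, and let $A=(a_{ij})$ be a real, symmetric, uniformly elliptic matrix with bounded measurable entries. We study the behavior at $x=0$ of {\it weak solutions} of
\begin{equation}\label{eq:PDE}
\dv(A(x)\nabla u)=0\quad\hbox{in}\ U,
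\end{equation}
that is, of functions $u\in H^{1,2}_{\rm loc}(U)$ with $\int_U A\nabla u\cdot\nabla\eta\,dx=0$ for all $\eta\in C_0^\infty(U)$. Such functions are H\"older continuous (\cite{DG}, \cite{N}). They are of class $C^1$ if $A$ is Dini continuous (\cite{HW}) or has Dini mean oscillation (\cite{DK}), but continuity of $A$ does not even make them Lipschitz (\cite{JMV}). In \cite{MM}, Maz'ya and McOwen found a criterion for regularity at a single point which goes beyond the Dini condition. Our purpose is to give a simple proof of it.

Normalize the coordinates so that $A(0)=I$, and assume that for small $r$
\begin{equation}\label{eq:omega}
\sup_{|x|=r}|a_{ij}(x)-\de_{ij}|\leq\om(r),
\end{equation}
where $\om$ is continuous and nondecreasing, $\om(0)=0$, and the {\it square-Dini condition} holds:
\begin{equation}\label{eq:SqDini}
\int_0^1\om^2(r)\,\frac{dr}{r}<\infty.
\end{equation}
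We write $r=|x|$ and $\theta=x/|x|$, regard vectors as columns, and denote mean values by a barred integral. The criterion involves the matrix
\begin{equation}\label{def:R}
R(r):=\mean_{S^{n-1}}(I-n\,\theta\theta^t)\,A(r\theta)\,ds_\theta
\end{equation}
and the dynamical system
\begin{equation}\label{eq:DS}
\frac{d\phi}{dt}+R(e^{-t})\,\phi=0\quad\hbox{for}\ T<t<\infty,
\end{equation}
where $T$ is large. Since the system is linear, its {\it uniform stability} (cf.\ \cite{C}) amounts to the existence of $K\geq1$ such that all solutions satisfy
\begin{equation}\label{eq:K}
|\phi(t)|\leq K\,|\phi(s)|\quad\hbox{for}\ t\geq s>T.
\end{equation}
A solution is {\it asymptotically constant} if it has a finite limit as $t\to\infty$.

\begin{theorem}[Maz'ya and McOwen]\label{th:main}
Assume \eqref{eq:omega} and \eqref{eq:SqDini}, and let \eqref{eq:DS} be uniformly stable. Then each weak solution $u$ of \eqref{eq:PDE} is Lipschitz continuous at $x=0$. More precisely, for all $r$ below a threshold independent of $u$,
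\begin{equation}\label{est:Lip}
|u(x)-u(0)|\leq \frac{c\,K\,|x|}{r}\left(\mean_{|y|<r}|u(y)|^2\,dy\right)^{1/2}\quad\hbox{for}\ |x|<r/2.
\end{equation}
If, moreover, all solutions of \eqref{eq:DS} are asymptotically constant, then $u$ is differentiable at $x=0$, and
\begin{equation}\label{eq:grad}
\del_ju(0)=\lim_{r\to0}\,\frac nr\,\mean_{S^{n-1}}u(r\theta)\,\theta_j\,ds_\theta.
\end{equation}
\end{theorem}

\noindent
Here and below, $c$ stands for various constants that depend only on $n$.

\begin{remark}\label{rk:order}
In \cite{MM} the integrand in \eqref{def:R} is written as $A-nA\theta\otimes\theta$. This agrees with \eqref{def:R} if the outer product acts by $(a\otimes b)\xi=(a\cdot\xi)\,b$. The opposite convention, which the component formulas in the Appendix of \cite{MM} follow, gives the transpose $R^t$. With $R^t$ in place of $R$ the statement is false, as we show in Section 4. Thus Theorem \ref{th:main} is Theorem 1 of \cite{MM} in the only one of its two readings that is true. The examples and the three corollaries in \cite{MM} are valid in either reading; see Remark \ref{rk:cor}.
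\end{remark}

Let us explain the idea of the proof. Put $\Om=A-I$ and $B_r=\{x:|x|<r\}$, and consider the corrected mean gradient
\begin{equation}\label{def:m}
m(r):=\mean_{B_r}\Bigl(\nabla u+\frac1n\,\Om\nabla u\Bigr)\,dx.
\end{equation}
One application of the divergence theorem gives the exact identity
\begin{equation}\label{eq:identity}
r\,m'(r)=\mean_{S^{n-1}}(I-n\,\theta\theta^t)\,\Om(r\theta)\,\nabla u(r\theta)\,ds_\theta.
\end{equation}
If $\nabla u$ is replaced by $m(r)$ on the right, this becomes \eqref{eq:DS} with $t=-\log r$. The error so committed is $\om$ times the oscillation of $\nabla u$. Comparison with harmonic functions shows that, after summation over dyadic scales, this oscillation contributes a second factor $\om$. Hence the error is integrable by \eqref{eq:SqDini}, and variation of constants applies. The comparison is carried out in Section 1, the identity is derived in Section 2, and the two are combined in Section 3.

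The only earlier proof that we know is the original one, whose scheme is also followed in \cite{MM2} and \cite{MM3}. There $u$ is split into its spherical mean, its first spherical harmonics, and a remainder. This leads to a $2n$-dimensional dynamical system coupled to a Poisson equation in $\RR^n$, and both are solved by Neumann series. That argument also needs estimates for a projected Newtonian kernel, singular integrals, $L^p$ estimates for $\nabla u$, Moser's local bound, and an auxiliary monotonicity condition on $\om$. None of this is needed here. We use only basic properties of harmonic functions and the inequalities of Poincar\'e and Caccioppoli.

We do borrow several ideas. The system \eqref{eq:DS} and the use of test functions $x_k\,\eta(|x|)$ come from \cite{MM}, and $m/n$ is essentially the first of the two vector unknowns obtained there by diagonalization. The point of \eqref{eq:identity} is that it makes the second unknown and the splitting of $u$ unnecessary. The estimates in Section 1 are classical arguments of Campanato \cite{Ca} and Morrey \cite{Mo}; for their use under Dini-type conditions see \cite{DK} and \cite{L}.

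\section{Comparison with Harmonic Functions}

In Sections 1--3, $u$ is a weak solution of \eqref{eq:PDE}. After multiplying $\om$ by $n$, we may assume that the operator norm of $\Om$ satisfies $|\Om(x)|\leq\om(|x|)$ near $0$. We only consider radii $r<e^{-T}$ so small that this holds in $B_r$, that $\overline{B_r}\subset U$, and that
\[
\gamma=\gamma(r):=2^{n/2}\om(r)\leq 1/2.
\]
For a ball $B$ we use the normalized norms
\[
\|f\|_B:=\left(\mean_B|f|^2\,dx\right)^{1/2},\qquad \|f\|_r:=\|f\|_{B_r}.
\]

\begin{lemma}\label{le:compare}
Let $B\subset B_r$ be a ball, let $B'$ be the concentric ball of half the radius, and let $p=\mean_B\nabla u\,dx$. Then
\begin{subequations}
\begin{align}
\|\nabla u-q\|_{B'}&\leq\|\nabla u-q\|_B+\gamma\,\|\nabla u\|_B\quad\hbox{for all}\ q\in\RR^n,\label{compare:a}\\
\|\nabla u-p\|_{B'}&\leq\tfrac12\|\nabla u-p\|_B+\gamma\,\|\nabla u\|_B.\label{compare:b}
\end{align}
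\end{subequations}
\end{lemma}

\noindent{\bf Proof.}
Let $h$ be harmonic in $B$ with $u-h\in H_0^{1,2}(B)$. Then $\nabla(u-h)$ is orthogonal in $L^2(B)$ to $\nabla h$ and to all constant vectors. Hence $\|\nabla h-q\|_B\leq\|\nabla u-q\|_B$, and $p$ is the mean of $\nabla h$ over $B$, which is its value at the center. Testing \eqref{eq:PDE} with $u-h$ gives
\[
\int_B|\nabla(u-h)|^2\,dx=\int_B\nabla u\cdot\nabla(u-h)\,dx=-\int_B\Om\nabla u\cdot\nabla(u-h)\,dx,
\]
so that
\[
\|\nabla(u-h)\|_{B'}\leq2^{n/2}\|\nabla(u-h)\|_B\leq\gamma\,\|\nabla u\|_B.
\]
Now expand $\nabla h-q$ in homogeneous harmonic polynomials about the center. Terms of different degrees are orthogonal on $B$ and on $B'$, and the norm of the term of degree $k$ is multiplied by $2^{-k}$ on passing from $B$ to $B'$. Therefore $\|\nabla h-q\|_{B'}\leq\|\nabla h-q\|_B$. For $q=p$ there is no term of degree $0$, and we gain the factor $1/2$. Both estimates follow from the triangle inequality.
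\hfill$\Box$

\medskip
The first of these estimates lets us pass from mean values to pointwise values.

\begin{lemma}\label{le:pointwise}
The solution $u$ has a continuous representative on $|x|\leq 2r/3$, and for all $q\in\RR^n$
\begin{equation}\label{est:pointwise}
|u(x)-u(0)-q\cdot x|\leq c\,r\,\bigl(\|\nabla u-q\|_r+\om(r)\,|q|\bigr)\quad\hbox{for}\ |x|\leq 2r/3.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $z(y)=u(y)-q\cdot y$ and $D=\|\nabla z\|_r+\om(r)|q|$. For $j\geq0$, let $B^j\subset B_r$ be the ball with center $x$ and radius $2^{-j}r/3$, and let $z_j(x)$ be the mean of $z$ over $B^j$. By \eqref{compare:a},
\[
\|\nabla z\|_{B^{j+1}}\leq(1+\gamma)\|\nabla z\|_{B^j}+\gamma|q|.
\]
Since $\gamma\leq1/2$, the numbers $D_j=\|\nabla z\|_{B^j}+2\gamma|q|$ satisfy $D_{j+1}\leq\frac32D_j$; also $D_0\leq cD$. Poincar\'e's inequality now yields
\[
\Bigl|z_0(x)-\mean_{B_r}z\,dy\Bigr|\leq c\,rD,\qquad
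|z_{j+1}(x)-z_j(x)|\leq c\,2^{-j}r\,D_j\leq c\,(3/4)^j\,rD.
\]
So the continuous functions $z_j$ converge uniformly, and by Lebesgue's theorem their limit is a representative of $z$. It differs from the constant $\mean_{B_r}z\,dy$ by at most $c\,rD$. Using this at $x$ and at $0$ gives \eqref{est:pointwise}.
\hfill$\Box$

\section{Derivation of the Dynamical System}

The function $m$ in \eqref{def:m} is locally absolutely continuous for $r>0$. In the mean values over $S^{n-1}$ below, $\Om$ and $\nabla u$ are evaluated at $r\theta$.

\begin{proposition}\label{pr:identity}
The identity \eqref{eq:identity} holds for almost every $r$.
\end{proposition}

\noindent{\bf Proof.}
Let $e_k$ be the $k$-th coordinate vector, and consider the vector field
\[
V=x_k\,A\nabla u+(\del_ku)\,x-(x\cdot\nabla u)\,e_k.
\]
When we take its divergence in the sense of distributions, the second derivatives of $u$ from the last two terms cancel, and \eqref{eq:PDE} leaves
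\[
\dv V=(A\nabla u)_k+(n-1)\,\del_ku=(n\nabla u+\Om\nabla u)_k.
\]
Its radial component is
\[
V\cdot\theta=r\,(\nabla u+\theta\theta^t\,\Om\nabla u)_k.
\]
As $V$ and $\dv V$ are locally integrable, the divergence theorem holds on $B_r$ for almost every $r$ (use radial test functions). Because $r\,|\del B_r|=n\,|B_r|$, it reads
\[
m(r)=\mean_{S^{n-1}}(\nabla u+\theta\theta^t\,\Om\nabla u)\,ds_\theta.
\]
On the other hand, differentiating $r^nm(r)$ in \eqref{def:m} gives
\[
r\,m'(r)+n\,m(r)=\mean_{S^{n-1}}(n\nabla u+\Om\nabla u)\,ds_\theta.
\]
Subtracting $n$ times the first formula from the second, we obtain \eqref{eq:identity}.
\hfill$\Box$

\medskip
The matrix $I-n\,\theta\theta^t$ has mean zero on $S^{n-1}$, so $A$ may be replaced by $\Om$ in \eqref{def:R}. Hence \eqref{eq:identity} can be written as
\begin{equation}\label{eq:m-ODE}
r\,m'=R(r)\,m+g(r),\qquad
g(r):=\mean_{S^{n-1}}(I-n\,\theta\theta^t)\,\Om\,\bigl(\nabla u-m(r)\bigr)\,ds_\theta.
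\end{equation}
We shall control $g$ by means of
\[
N(r):=\|\nabla u\|_r\quad\hbox{and}\quad E(r):=\|\nabla u-m(r)\|_r.
\]
Clearly $|m|\leq2N$, $E\leq3N$, and $N\leq|m|+E$.

\begin{lemma}\label{le:error}
We have
\begin{subequations}
\begin{align}
E(r/2)&\leq\tfrac12E(r)+c\,\om(r)N(r),\label{error:a}\\
\int_{r/2}^r|g(\rho)|\,\frac{d\rho}{\rho}&\leq c\,\om(r)E(r)+c\,\om^2(r)N(r).\label{error:b}
\end{align}
\end{subequations}
\end{lemma}

\noindent{\bf Proof.}
Let $p=\mean_{B_r}\nabla u\,dx$. Then $\|\nabla u-p\|_r\leq E(r)$ and $|m(r)-p|\leq\om(r)N(r)$. By polar coordinates and the Cauchy--Schwarz inequality, every $f\in L^2(B_r)$ satisfies
\begin{equation}\label{est:polar}
\int_{r/2}^r\mean_{S^{n-1}}|f(\rho\theta)|\,ds_\theta\,\frac{d\rho}{\rho}\leq c\,\|f\|_r.
\end{equation}
Taking $f=\nabla u$ and integrating \eqref{eq:identity}, we find
\begin{equation}\label{est:m-p}
|m(\rho)-p|\leq c\,\om(r)N(r)\quad\hbox{for}\ r/2\leq\rho\leq r.
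\end{equation}
Now \eqref{error:a} follows from \eqref{compare:b} with $B=B_r$ and \eqref{est:m-p} with $\rho=r/2$. For \eqref{error:b}, write $\nabla u-m(\rho)=(\nabla u-p)+(p-m(\rho))$ in the definition of $g(\rho)$, and apply \eqref{est:polar} to the first term and \eqref{est:m-p} to the second.
\hfill$\Box$

\section{Proof of Theorem 1}

Let $\Phi(\rho,\si)$ be the matrix solution of $\rho\,\del_\rho\Phi=R(\rho)\,\Phi$ with $\Phi(\si,\si)=I$. In the variable $t=-\log\rho$ this is the system \eqref{eq:DS}, so \eqref{eq:K} says that $|\Phi(\rho,\si)|\leq K$ for $\rho\leq\si$. Variation of constants in \eqref{eq:m-ODE} gives
\begin{equation}\label{eq:VC}
m(\rho)=\Phi(\rho,r)\,m(r)-\int_\rho^r\Phi(\rho,\si)\,g(\si)\,\frac{d\si}{\si}\quad\hbox{for}\ 0<\rho\leq r.
\end{equation}
Fix a small $r$, put $r_k=2^{-k}r$, and write $\om_k$, $N_k$, $E_k$ for the values of $\om$, $N$, $E$ at $r_k$. Let
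\[
M_j:=\max_{0\leq k\leq j}N_k\quad\hbox{and}\quad
\de:=\om_0+\sum_{k=0}^\infty\om_k^2\leq2\,\om(r)+\frac1{\log2}\int_0^r\om^2(\rho)\,\frac{d\rho}{\rho}.
\]
By \eqref{eq:SqDini}, $\de\to0$ as $r\to0$.

We first show that $M_j$ is bounded. By \eqref{error:a},
\begin{equation}\label{eq:recursion}
E_{k+1}\leq\tfrac12E_k+c\,\om_kN_k,
\end{equation}
and iteration gives $E_j\leq c\,(N_0+\de M_j)$. Next we multiply \eqref{eq:recursion} by $\om_{k+1}\leq\om_k$, sum over $k<j$, and move the terms $\frac12\om_kE_k$ to the left. The result is
\[
\sum_{k=0}^j\om_kE_k\leq2\,\om_0E_0+c\sum_{k<j}\om_k^2N_k\leq c\,\de M_j.
\]
Together with \eqref{error:b}, this yields
\begin{equation}\label{est:g}
\int_{r_j}^r|g(\si)|\,\frac{d\si}{\si}\leq c\,\de M_j.
\end{equation}
From \eqref{eq:VC} we now obtain
\[
N_j\leq|m(r_j)|+E_j\leq c\,K\,(N_0+\de M_j).
\]
The right side is nondecreasing in $j$, so it also bounds $M_j$. If $r$ is so small that $cK\de\leq1/2$, we conclude that $M_j\leq2cKN_0$ for all $j$. Since $N(\rho)\leq2^{n/2}N_j$ for $r_{j+1}\leq\rho\leq r_j$, we have proved that, for all sufficiently small $r$,
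\begin{equation}\label{est:N}
N(\rho)\leq c\,K\,N(r)\quad\hbox{for}\ 0<\rho\leq r.
\end{equation}

Let $0<|x|<r/2$. We apply Lemma \ref{le:pointwise} with $q=0$ and radius $3|x|/2$, then \eqref{est:N} with $3r/4$ in place of $r$, and finally Caccioppoli's inequality:
\[
|u(x)-u(0)|\leq c\,|x|\,N(3|x|/2)\leq c\,K\,|x|\,N(3r/4)\leq c\,K\,\frac{|x|}{r}\,\|u\|_r.
\]
This is \eqref{est:Lip}.

Suppose now that all solutions of \eqref{eq:DS} are asymptotically constant. Then $\Phi(\rho,\si)$ has a limit as $\rho\to0$ for each $\si$. Since $M_j$ is bounded, \eqref{est:g} shows that $g(\si)/\si$ is integrable on $(0,r)$. By dominated convergence in \eqref{eq:VC}, $m(\rho)$ tends to a vector $q$ as $\rho\to0$. Also, the $E_k$ are bounded and $\om_kN_k\to0$, so \eqref{eq:recursion} gives $\limsup E_k\leq\frac12\limsup E_k$, that is, $E_k\to0$. Consequently
\[
\|\nabla u-q\|_{r_k}\leq E_k+|m(r_k)-q|\to0,
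\]
and hence $\|\nabla u-q\|_\rho\to0$ as $\rho\to0$. Lemma \ref{le:pointwise} with radius $3|x|/2$ now gives
\[
u(x)=u(0)+q\cdot x+o(|x|)\quad\hbox{as}\ x\to0.
\]
Thus $u$ is differentiable at $0$. Multiplying by $\theta_j$ and taking the mean over $S^{n-1}$, where $\theta_j$ has mean $0$ and $\theta_j\theta_k$ has mean $\de_{jk}/n$, we obtain \eqref{eq:grad}.
\hfill$\Box$

\section{An Example of Gilbarg-Serrin Type}

This section justifies Remark \ref{rk:order} and plays no part in the proof above. For the coefficients $I+a(r)\,\theta\theta^t$ of Gilbarg and Serrin \cite{GS}, which are the examples considered in \cite{MM}, $R$ is a multiple of $I$. To distinguish $R$ from $R^t$ we need a variant in which the gradient of the solution rotates.

\begin{proposition}\label{pr:example}
For $n=2$ there is a symmetric matrix $A$, satisfying \eqref{eq:omega} with $\om(r)=c/|\log r|$ near $r=0$, that has the following properties. The system $d\phi/dt+R^t(e^{-t})\,\phi=0$ is uniformly stable and all its solutions tend to $0$, but \eqref{eq:PDE} has a weak solution that is not Lipschitz continuous at $0$.
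\end{proposition}

\noindent{\bf Proof.}
Let $U$ be a small disk about $0$, let $J$ be the counterclockwise rotation by $\pi/2$, and put
\[
t=-\log r,\qquad\e=1/t,\qquad b=(\cos\log t,\ \sin\log t),\qquad v=t\,b,\qquad Q=I-2\,\theta\theta^t.
\]
The functions $u=v\cdot x$ and $\tilde u=-(Jv)\cdot x$ belong to $H^{1,2}(U)$. Since $u=r\,|\log r|$ at $x=r\,b$, the function $u$ is not Lipschitz continuous at $0$. We have $dv/dt=\e\,(I+J)v$. In the basis $(\theta,J\theta)$, where $Q={\rm diag}(-1,1)$, this gives
\[
\nabla u=\begin{pmatrix}1-\e&\e\\0&1\end{pmatrix}v,\qquad
J\nabla\tilde u=\begin{pmatrix}1&0\\-\e&1-\e\end{pmatrix}v.
\]
In the same basis define
\[
A_0=\frac1{1-\e}\begin{pmatrix}1&-\e\\-\e&\e^2+(1-\e)^2\end{pmatrix}.
\]
Then $A_0\nabla u=J\nabla\tilde u$ and $Q(A_0-I)=-\e\,(I+J)+O(\e^2)$. Finally, let
\[
\nu=\frac{J\nabla u}{|\nabla u|}=Jb+O(\e),\qquad A=A_0+6\,\e\,(\nu\cdot Q\nu)\,\nu\nu^t.
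\]
The matrix $A$ is symmetric, and $A=I+O(\e)$. As $\nu\cdot\nabla u=0$, the field $A\nabla u=J\nabla\tilde u$ is divergence free, so $u$ is a weak solution of \eqref{eq:PDE}.

For a fixed unit vector $\xi$ we have $Q\xi=-\cos2\alpha\;\xi-\sin2\alpha\;J\xi$, where $\alpha$ is the angle from $\xi$ to $\theta$. Hence $(\xi\cdot Q\xi)\,Q\xi$ has mean $\xi/2$ on $S^1$. Taking $\xi=Jb$, we find
\[
R=\e\,\bigl(-I-J+3\,(Jb)(Jb)^t\bigr)+O(\e^2),
\]
and transposition changes only the sign of the term $-J$. With $\phi=\psi_1\,b+\psi_2\,Jb$ and $s=\log t$, the system $d\phi/dt+R^t\phi=0$ becomes
\[
\frac{d\psi}{ds}+\bigl(H+O(e^{-s})\bigr)\psi=0,\qquad
H=-I+2J+{\rm diag}(0,3)=\begin{pmatrix}-1&-2\\2&2\end{pmatrix}.
\]
The eigenvalues of $H$ are $(1\pm i\sqrt7)/2$, and the perturbation is integrable. By Gronwall's inequality, $|\psi(s)|\leq c\,e^{-(s-s_1)/2}|\psi(s_1)|$ for $s\geq s_1$ and all large $s_1$. Since $|\phi|=|\psi|$, the proof is complete.
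\hfill$\Box$

\medskip
For $R$ itself the same substitution gives $H={\rm diag}(-1,2)$, which matches the growth $|v|=t$ of the gradient. The discrepancy can be traced to the second-order system for $\vec v$ in the Appendix of the arXiv version of \cite{MM}, where the first occurrence of the matrix called $B$ should be $B^t$.

\begin{remark}\label{rk:cor}
The hypotheses of Corollaries 1 and 3 in \cite{MM} involve only $R+R^t$. Corollary 2 there assumes, in the variable $t$, that $S(t)=\int_t^\infty R(e^{-\tau})\,d\tau$ converges and that $RS\in L^1$. Imposed on $R^t$, the latter condition becomes $SR\in L^1$. In that case $\xi=(I-S)\phi$ transforms \eqref{eq:DS} into $d\xi/dt=SR\,(I-S)^{-1}\xi$, whose coefficients are integrable for large $t$. So \eqref{eq:DS} is again uniformly stable with asymptotically constant solutions, and Theorem \ref{th:main} applies.
\end{remark}

\end{document}
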